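# A short proof that cusp groups of visibility manifolds are almost nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Wu proved that the ends of a finite-volume visibility manifold with curvature $-1\le K\le 0$ have almost nilpotent fundamental groups, with index bounded in terms of the dimension. We give a short elementary proof. Like the original, it starts from Eberlein's description of the ends and finishes with the classical Margulis lemma. In between it uses only basic convexity and volume comparison. It needs no growth of groups, amenability, Adams–Ballmann theorem or limit spaces.

## 1. Introduction

A *Hadamard manifold* $X$ is a complete simply connected Riemannian manifold of nonpositive sectional curvature. It is a *visibility manifold* if any two distinct points of its boundary $X(\infty)$ are joined by a geodesic line [EO].

**Theorem** (Ji–Wu [JW1, Theorem 1.2]). *For each $n$ there is a number $I(n)$ with the following property. Let $M$ be a complete noncompact Riemannian $n$-manifold of finite volume with sectional curvature $-1\le K\le 0$, whose universal cover is a visibility manifold. Then the fundamental group of each end of $M$ has a nilpotent subgroup of index at most $I(n)$.*

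### Previous work

In pinched negative curvature the theorem is classical [E, Corollary 3.3]: asymptotic rays approach each other, so the Margulis lemma applies deep in the cusp. Under visibility alone, Eberlein [E] described the ends in 1980, but almost nilpotency remained a conjecture until [JW1]. The proof there has five stages.

1. The cusp group has sublinear displacement. This is proved by a subadditivity and triangle comparison argument modelled on Karlsson–Margulis [KM].
2. The group therefore has subexponential growth, and so is amenable.
3. The group acts on the transverse space of the cusp, which is a proper CAT(0) space [L, CM]. If this space is unbounded, the Adams–Ballmann theorem [AB] gives a fixed point at infinity or an invariant flat.
4. The first case is excluded using translation lengths and cocompactness. The second is excluded by a Bieberbach-type result for nondiscrete groups of Euclidean isometries.
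5. The transverse space is thus bounded. Cartan's fixed point theorem and the Margulis lemma finish the proof.

Later work has generalized the theorem. Ji and Wu [JW2] remove the need for cocompactness on horospheres, again using amenability and [AB], now on iterated transverse spaces. Hou, Izeki, Ji, Karlsson and Wu [HIJKW, Proposition 6.1] show that, for finitely generated groups, sublinear displacement implies almost fixed points in any complete finite-dimensional CAT(0) space. Their paper works with iterated ultralimits and Izeki's theorem on random walks of zero drift. Qian [Q, Theorem 1.6] treats synthetic curvature bounds and shows that the cusp cross-sections are diffeomorphic to infranilmanifolds.

### What is new

The contribution of this paper is the proof. We keep three intermediate goals of Ji and Wu: slow displacement, bounded asymptotic distance, and almost fixed points. We prove each directly, and use no result of [JW1], [JW2], [HIJKW] or [Q].

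- Stage 1 reduces to a one-line limit involving the Busemann function (Lemma 1).
- Stages 2–4 are replaced by a comparison of two speeds (Lemma 2). Let $\rho$ be the asymptotic distance between rays going into the cusp, and let $o$ be a base point. Using steps from one finite subset of the group, we can get from $o$ to within bounded $\rho$-distance of any point $x$ in at most $\rho(o,x)$ steps. But $k$ steps cover a distance of at most $C+k/2$. So $\rho$ is bounded.
- Stage 5 is carried out in the manifold itself, so the transverse space and its structure theory are not needed.

The individual devices have well-known sources. Measuring displacement by horofunctions is familiar from random walks [KL]. The pseudometric $\rho$ is the one underlying the transverse space, and the observation that it inherits packing bounds is in [CM]. The walk in Lemma 2 adapts the proof of the Švarc–Milnor lemma [BH, I.8.19]. The last step is an approximate form of the Bruhat–Tits circumcentre argument [BH, II.2.7]; compare [BF, Lemma 1.7].

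## 2. Classical input

We quote two classical theorems, both also used in [JW1].

**Eberlein's description of the ends** [E, Theorem 3.1 and Lemma 3.1g]. *Let $M=X/\Gamma$ be as in the Theorem, with universal cover $X$. For each end of $M$ there is a point $\eta\in X(\infty)$ whose stabilizer $G\le\Gamma$ preserves every horosphere $H$ centred at $\eta$ and acts cocompactly on it. The end has a neighbourhood homeomorphic to $(H/G)\times(0,\infty)$, and its fundamental group is $G$.*

In particular $G$ is finitely generated, being the fundamental group of the closed manifold $H/G$.

**Margulis lemma** [BGS, Theorem 9.5]. *There are $\varepsilon(n)>0$ and $I(n)$ with the following property. Let $X$ be a Hadamard $n$-manifold with $-1\le K\le0$, and let $x\in X$. Any discrete group of isometries of $X$ generated by elements $s$ with $d(x,sx)<\varepsilon(n)$ has a nilpotent subgroup of index at most $I(n)$.*

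We also use the following textbook facts about a Hadamard $n$-manifold $X$. For (a)–(c), see [BH, Chapters II.1, II.2 and II.8].

**(a)** If $m$ is the midpoint of $[x,x']$, then for every $z\in X$,
$$d(m,z)^2\le \tfrac12 d(x,z)^2+\tfrac12 d(x',z)^2-\tfrac14 d(x,x')^2 .$$

**(b)** Nearest-point projection onto a nonempty closed convex set is $1$-Lipschitz.

**(c)** Let $b$ be the Busemann function of $\eta\in X(\infty)$, normalized by $b(o)=0$. It is convex and $1$-Lipschitz, and it decreases at unit rate along every geodesic directed towards $\eta$. If points $x_i\in X$ converge to $\eta$ in the compact space $X\cup X(\infty)$, then $d(x_i,y)-d(x_i,o)\to b(y)$ for every $y\in X$.

**(d)** Call a set *$1$-separated* if its distinct points are at distance at least $1$. If $-1\le K\le0$, then a $1$-separated subset of a ball of radius $r$ has at most $N(n,r)$ points. Indeed, the open balls of radius $\frac12$ about its points are disjoint and have at least Euclidean volume. They lie in a ball of radius $r+\frac12$, which has at most hyperbolic volume.

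## 3. The proof

**Proposition.** *Let $X$ be a visibility manifold with $-1\le K\le 0$, and let $b$ be a Busemann function of $\eta\in X(\infty)$. Let $G$ be a group of isometries that preserves $b$ and acts cocompactly on $H=b^{-1}(0)$. Then for every finite $S\subset G$ and every $\varepsilon>0$ there is $x\in X$ with $d(x,sx)<\varepsilon$ for all $s\in S$.*

The Theorem follows at once. By Eberlein's theorem, the Proposition applies to the fundamental group $G$ of an end. Take $S$ to be a finite generating set and $\varepsilon=\varepsilon(n)$, and apply the Margulis lemma.

We now prove the Proposition. Fix $o\in H$, and write $|g|=d(o,go)$ for $g\in G$.

### Step 1. Orbits move slowly

**Lemma 1.** *For every finite nonempty $F\subset G$ there is a constant $C$ such that*
$$|f_1\cdots f_k|\le C+k/2\qquad\text{for all } k\ge 0 \text{ and } f_1,\dots,f_k\in F .$$

*Proof.* We first recall why a sequence $x_i\in H$ with $d(o,x_i)\to\infty$ must converge to $\eta$. Suppose that a subsequence converges to a boundary point $\xi\ne\eta$. By convexity, $b\le0$ on the segments $[o,x_i]$, and hence on the ray from $o$ to $\xi$. By visibility, this ray is asymptotic to a geodesic running from $\eta$ to $\xi$, along which $b\to+\infty$. This is impossible because $b$ is Lipschitz.

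Thus $g^{-1}o\to\eta$ as $|g|\to\infty$. By (c), for each $f\in F$,
$$|gf|-|g|=d(g^{-1}o,fo)-d(g^{-1}o,o)\longrightarrow b(fo)=0\qquad\text{as }|g|\to\infty .$$
Choose $T>0$ such that $|gf|\le|g|+\frac12$ whenever $|g|\ge T$ and $f\in F$. Put $C=T+\max_{f\in F}|f|$. Then $|gf|\le\max\{C,\,|g|+\frac12\}$ for all $g\in G$ and $f\in F$. The lemma follows by induction on $k$. ∎

### Step 2. The asymptotic distance is bounded

Let $p_t$ be the nearest-point projection of $X$ onto the horoball $\{b\le -t\}$. It is $1$-Lipschitz and commutes with $G$. By (c), it slides each point outside the horoball along its geodesic towards $\eta$ until it reaches the horoball. So $p_u\circ p_t=p_u$ for $u\ge t$, and therefore $d(p_tx,p_ty)$ is nonincreasing in $t$. Define
$$\rho(x,y)=\lim_{t\to\infty}d(p_tx,p_ty)\qquad (x,y\in X).$$
This is a $G$-invariant pseudometric on $X$, and for all $t$,
$$\rho(x,y)\le d(p_tx,p_ty)\le d(x,y),\qquad \rho(x,p_tx)=0. \tag{1}$$

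Every point of $X$ lies on a geodesic line ending at $\eta$. Such a line meets $H$ and has $\rho$-diameter zero. Since $G$ is cocompact on $H$ and $\rho\le d$, there is a constant $D\ge0$ such that
$$\text{every point of $X$ is within $\rho$-distance $D$ of some point of $Go$.} \tag{2}$$

**Lemma 2.** *The function $\rho(o,\cdot)$ is bounded on $X$.*

*Proof.* Put $R=D+3$ and $B=\{z\in X:\rho(o,z)\le R\}$.

*Choosing the steps.* Let $Z\subset B$ be finite and $1$-separated for $\rho$. For large $t$, the points $p_tz$ with $z\in Z$ lie within $d$-distance $R+1$ of $p_to$. By (1), their mutual $d$-distances are at least $1$. So (d) gives $\#Z\le N(n,R+1)$, where $n=\dim X$.

Take such a set $Z$ of largest cardinality. Then every point of $B$ is within $\rho$-distance $1$ of a point of $Z$. Applying (2) to each point of $Z$, we obtain a finite set $F\subset G$ such that
$$\text{for every $z\in B$ there is $f\in F$ with $\rho(fo,z)\le D+1$.} \tag{3}$$

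*Taking one step.* We claim that
$$\text{if $\rho(o,x)\ge R$, then $\rho(fo,x)\le\rho(o,x)-1$ for some $f\in F$.} \tag{4}$$
Choose $t$ with $d(p_to,p_tx)\le\rho(o,x)+1$. By (1), the segment $[p_to,p_tx]$ has length at least $R$. Let $z$ be its point at distance $R$ from $p_to$. Again by (1),
$$\rho(o,z)\le d(p_to,z)=R,\qquad \rho(z,x)\le d(z,p_tx)\le\rho(o,x)+1-R .$$
So $z\in B$, and the element $f$ given by (3) satisfies
$$\rho(fo,x)\le (D+1)+\rho(o,x)+1-R=\rho(o,x)-1 .$$
This proves (4).

*Comparing the speeds.* Let $x\in X$, and start with $g=1$. As long as $\rho(go,x)\ge R$, apply (4) to $g^{-1}x$ and replace $g$ by $gf$. Each replacement lowers $\rho(go,x)$ by at least $1$. The process therefore stops at an element $g=f_1\cdots f_k$ with $f_i\in F$,
$$k\le\rho(o,x)\qquad\text{and}\qquad \rho(go,x)<R .$$
Let $C$ be the constant of Lemma 1 for $F$. It does not depend on $x$, and
$$\rho(o,x)\le |g|+R\le C+\tfrac k2+R\le C+R+\tfrac12\rho(o,x).$$
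Hence $\rho(o,x)\le2(C+R)$. ∎

### Step 3. An almost fixed point

For a finite nonempty set $A\subset G$, put
$$r(A)=\inf_{x,y\in X}\ \max_{a\in A}\ d(x,ay)^2 .$$
Taking $x=y=p_to$ and letting $t\to\infty$ gives $r(A)\le\max_{a\in A}\rho(o,ao)^2$. So $r^*=\sup_A r(A)$ is finite by Lemma 2.

Let $S$ and $\varepsilon$ be given, and put $\delta=\varepsilon^2/8$. Choose $A$ with $r(A)>r^*-\delta$. Since $r(A\cup S^{-1}A)\le r^*$, there are $x,y\in X$ such that, for all $a\in A$ and $s\in S$,
$$d(x,ay)^2<r^*+\delta\qquad\text{and}\qquad d(sx,ay)^2=d(x,s^{-1}ay)^2<r^*+\delta .$$
Fix $s\in S$, and let $m$ be the midpoint of $[x,sx]$. By (a),
$$r^*-\delta<r(A)\le\max_{a\in A}d(m,ay)^2<r^*+\delta-\tfrac14d(x,sx)^2 .$$
Thus $d(x,sx)^2<8\delta=\varepsilon^2$ for every $s\in S$. This proves the Proposition, and with it the Theorem. ∎

## 4. Remarks

**Where the hypotheses enter.** Finite volume is used only through Eberlein's theorem. Within the Proposition, visibility is used only in the first paragraph of the proof of Lemma 1, cocompactness only for (2), and the lower curvature bound only for (3). The Proposition does not require $G$ to be discrete.

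**The index.** The constants $C$ and $D$ depend on the cusp, but they serve only to show that $r^*$ is finite. The Margulis lemma is applied to a generating set of the whole cusp group. The index bound is therefore the Margulis index $I(n)$, exactly as in [JW1].

**Sublinear displacement.** The proof of Lemma 1 works with any positive number in place of $\frac12$, and for any group preserving a Busemann function on a proper visibility CAT(0) space. For such groups it gives the sublinear displacement estimate of [JW1, Proposition 1.4], the central technical proposition of that paper.
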